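\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the density formula for locally soluble binary quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava, Cremona and Fisher showed that a genus one curve
$z^2+h(x,y)z=f(x,y)$ with random coefficients in $\Z_p$ has a $\Q_p$-point
with probability given by a fixed rational function of $p$ of degree~$9$.
We derive this from two inclusion--exclusion identities involving the
non-regular points of the model. We then recover the local densities for
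$z^2=f(x,y)$, including the exceptional one at $p=2$, and hence the Euler
product for the proportion of these curves that are everywhere locally
soluble.
\end{abstract}

\section{Introduction}

This paper gives a shorter proof of the theorem of Bhargava, Cremona and
Fisher~\cite{BCF} that determines how often a genus one curve defined by a
binary quartic has a $p$-adic point.

The equations in question are
\begin{equation}\label{plain}
z^2=f(x,y)=ax^4+bx^3y+cx^2y^2+dxy^3+ey^4 .
\end{equation}
For a prime $p$, draw the coefficients from $\Z_p^5$ with Haar measure, and
let $\rho(p)$ be the probability that \eqref{plain} has a solution over
$\Q_p$ with $(x,y)\ne(0,0)$. Define $\rho(\infty)$ likewise, using
$[-1,1]^5$ and~$\R$. Poonen and Stoll~\cite{PS} proved that, if the equations
with integer coefficients are ordered by $\max(|a|,\dots,|e|)$, then the
everywhere locally soluble ones have a density $\rho$, and
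$\rho=\rho(\infty)\prod_p\rho(p)$. The main theorem evaluates the factors at
the primes.

\begin{theorem}[\cite{BCF}]\label{thm:plain}
We have $\rho(2)=23087/24528$, and $\rho(p)=R(p)$ for every odd prime $p$,
where
\[
R(t)=1-\frac{4t^7+4t^6+2t^5+t^4+3t^3+2t^2+3t+3}{8(t+1)(t^2+t+1)(t^6+t^3+1)} .
\]
\end{theorem}

\begin{corollary}
We have $\displaystyle\rho=\rho(\infty)\,\frac{23087}{24528}\prod_{p>2}R(p)$.
\end{corollary}

The numerical value $\rho\approx75.96\%$ given in \cite{BCF} also requires
bounds on the real volume $\rho(\infty)$, obtained there by a separate
machine computation. We neither use nor simplify that computation.

The only earlier proof of Theorem~\ref{thm:plain} that we know is the
original one, which follows the solubility test of Birch and
Swinnerton-Dyer~\cite{BSD}. It tracks the two most degenerate reductions
through two seven-line tables of valuations, and solves three linear
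recursions, each with its own counts of factorization types. Our recursion
has a single auxiliary unknown: the probability of insolubility when the
model has a marked non-regular point. Such a point yields a second integral
model of the curve. The two models play symmetric roles, and each contributes
only a conic modulo~$p$. Inclusion--exclusion over the two models gives one
linear equation. A second equation comes from giving each insoluble model the
weight $1-N$, where $N$ is its number of non-regular points. The models that
made the tables necessary have $N=1$, and so drop out.

We keep from \cite{BCF} the use of Hensel's lemma and the list of reductions
with no smooth point, and Lemma~\ref{lem:chain} is a two-sided version of two
lemmas found there. All of this is proved below. The proof was suggested by
the known picture of the integral models as vertices of the Bruhat--Tits
tree; see \cite[\S5.2]{ST}, and \cite{Liu,Sadek} for counts of minimal
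models. No result from these three papers is needed.

\medskip

As in \cite{BCF,CFS}, all primes can be treated together by passing to the
generalized equations
\begin{equation}\label{gen}
z^2+h(x,y)z=f(x,y),\qquad h=lx^2+mxy+ny^2 .
\end{equation}

\begin{theorem}[\cite{BCF}]\label{thm:gen}
For every prime $p$, an equation \eqref{gen} with coefficients drawn from
$\Z_p^8$ is soluble over $\Q_p$ with probability $R(p)$.
\end{theorem}

The Euler product for the family \eqref{gen} follows in the same way as
before, by the weighted version \cite[Prop.~3.4]{CS} of the Poonen--Stoll
principle.

We fix notation in \S\ref{ss:not} and make the necessary counts modulo $p^2$
in \S\ref{ss:counts}. Theorem~\ref{thm:gen} is proved in \S\ref{ss:proof},
and Theorem~\ref{thm:plain} is deduced in \S\ref{ss:plain}.

\section{The density of insoluble equations over $\Z_p$}

\subsection{Notation and first remarks}\label{ss:not}

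Fix $p$, and put
\[
q=1/p,\qquad \kappa=(1-q)/2 .
\]
A bar denotes reduction modulo $p$, and $v$ is the $p$-adic valuation. A
\emph{form} is a polynomial $F=z^2+hz-f$ as in \eqref{gen}, over $\Z_p$. It
is soluble exactly when it has a zero in $\Z_p^3$ with $x$ or $y$ a unit. A
\emph{point} is one of the $p(p+1)$ points $(x:y:z)$ of $\PP(1,1,2)$ over
$\F_p$ with $(x,y)\ne(0,0)$.

The action of $\GL_2(\Z_p)$ on $(x,y)$ and the \emph{shifts}
$z\mapsto z+r(x,y)$, with $r$ a quadratic form over $\Z_p$, preserve measure
and solubility. Together they act transitively on points, and on pairs of
points with different $(x:y)$. We use them freely to put points and roots in
standard position.

Call a point \emph{deep} if $F\equiv0\pmod{p^2}$ at all of its lifts. These
are the non-regular points of the model. They are singular on $\ol F$, so at
most one lies over each $(x:y)$. Every zero of $F$ reduces to a smooth point
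of $\ol F$ or to a deep point, and smooth points lift to zeros by Hensel's
lemma. Call $F$ \emph{dead} if it has neither smooth nor deep points; it is
then insoluble. We use the same words for a polynomial in two variables and
the points of $\F_p^2$. Hensel's lemma also gives the following remark.
\begin{itemize}
\item[$(\dagger)$] If $p\mid h$ and $p\mid f$, there are no smooth points,
and the deep points are the $(x:y:0)$ with $(x:y)$ a root of $\ol{f/p}$. If
one of these roots is simple, then $F$ has a zero with $z=0$.
\end{itemize}

Call $F$ \emph{imprimitive} if some shift makes $p\mid h$ and $p^2\mid f$.
Whether a shift does this depends only on $\ol r$, and at most one $\ol r$
works. After the shift, $p^{-2}F(x,y,pz)$ is a form with the same solubility,
which we call the \emph{rescaled form}. An imprimitive form has $p+1$ deep
points. A random form is imprimitive with probability $p^3q^{13}=q^{10}$, and
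the rescaled form is then uniformly distributed.

Finally, a monic quadratic over $\Z_p$ is \emph{split} if its reduction has
two distinct roots in $\F_p$, and \emph{inert} if it has none. Otherwise move
the double root to~$0$. The quadratic is \emph{ramified} if it is now
Eisenstein, and \emph{degenerate} if not. These four \emph{types} have
probabilities $\kappa$, $\kappa$, $2q\kappa$ and $q^2$.

\subsection{Counts modulo $p^2$}\label{ss:counts}

Fix $\omega\in\F_{p^2}\setminus\F_p$. A \emph{conjugate pair} is a product
$(z-r-\omega s)(z-r-\omega^ps)$, where $r$ and $s\ne0$ are binary quadratic
forms over $\F_p$.

\begin{lemma}\label{lem:dead}
If $F$ is insoluble, then $\ol F$ is a square or a conjugate pair, and $F$
has at most two deep points unless it is imprimitive. A random form is dead
with probability
\[
D=\tfrac12q^2\kappa^2\,(4+4q+2q^2+3q^3+q^4+2q^5).
\]
\end{lemma}

\begin{proof}
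An absolutely irreducible $\ol F$ defines a curve of arithmetic genus one. If
this curve is smooth, it has a point by the Hasse bound. If not, its
normalization has $p+1\ge3$ points, of which at most two lie over the one
singularity. If instead $\ol F$ has distinct factors over $\F_p$, each
component has $p+1$ points and meets the other in at most two. In all these
cases there is a smooth point. Only squares and conjugate pairs remain.

Each $s$, up to scalars, belongs to $\frac12p^3(p-1)$ conjugate pairs, and so
occurs with probability $q^4\kappa$. There is one point of $\ol F$ over each
root of $s$, and there are no others. These points are singular, and they are
independently deep with probability~$q$, as one sees by placing them at
$(0:1:0)$ and $(1:0:0)$.

Each of the $p^3$ squares can be shifted to $z^2$. By $(\dagger)$, if $F$ is
insoluble then $\ol{f/p}$ is zero or has at most two roots, and $F$ is dead
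exactly when $\ol{f/p}$ has no root. A monic quartic with no root is
irreducible, or is a product of two of the $k=\binom p2$ monic irreducible
quadratics. Their number is therefore
$\frac14(p^4-p^2)+\binom{k+1}2=\frac18p(p-1)(3p^2+p+2)$. Hence
\[
D=q^4\kappa\Bigl[\tbinom p2+(p+1)(1-q)+\tbinom{p+1}2(1-q)^2\Bigr]
  +\tfrac18q^{10}p(p-1)^2(3p^2+p+2),
\]
which is the stated value.
\end{proof}

For $j\ge0$, let $\Lambda_j$ be the set of forms
\[
F=z^2+(lx^2+mxy+p^jny^2)z-(ax^4+bx^3y+cx^2y^2+p^jdxy^3+p^{2j}ey^4),
\]
with $(l,m,n,a,\dots,e)$ uniformly distributed in $\Z_p^8$. Thus $\Lambda_0$
consists of all forms, $\Lambda_1$ consists of those for which $(0:1:0)$ is
deep, and $\Lambda_{j+1}$ has measure $q^4$ in $\Lambda_j$. The involution
\[
F^*(x,y,z)=p^{-2j}F(p^jy,\,x,\,p^jz)
\]
of $\Lambda_j$ exchanges $(l,a,b)$ with $(n,e,d)$. It preserves measure and
solubility.

Now let $j\ge1$. The \emph{ends} of $F$ are $F^-(u,z)=F(1,u,z)$ and
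\begin{align*}
F^+(u,z)&=F^*(1,u,z)\\
&=z^2+(n+mu+p^jlu^2)z-(e+du+cu^2+p^jbu^3+p^{2j}au^4).
\end{align*}
Their zeros in $\Z_p^2$ account for all solutions of $F=0$ except those with
$0<v(x/y)<j$. In particular, for $j=1$ they account for all solutions.

Put $g^-=z^2+lz-a$, $g=z^2+mz-c$ and $g^+=z^2+nz-e$. The shift by
$r_1x^2+r_2xy+p^jr_3y^2$ preserves $\Lambda_j$ and translates the reductions
of these three quadratics by $r_1$, $r_2$ and $r_3$. To \emph{prepare} $F$,
choose $0\le r_i<p$ so as to move each double root to $0$, with $r_i=0$ where
there is no double root. The \emph{type} of $F$ is the type of $g$ after
preparation. (Preparation can alter the type of $g$ only when $j=1$.) Since
shifts preserve measure, $g^-$, $g$, $g^+$, $b$ and $d$ are still independent
after preparation, and the four types keep the probabilities listed
in~\S\ref{ss:not}.

\begin{lemma}\label{lem:ends}
Let $j\ge1$ and $F\in\Lambda_j$.
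\begin{enumerate}
\item[(a)] If $F$ has split type, it is soluble.
\item[(b)] Suppose that $F$ is insoluble and $F^+$ is not dead. In the inert
and ramified types, $F^+$ has exactly one deep point. In the degenerate type,
$F^*$ is imprimitive, so $F^+$ has $p$ deep points.
\item[(c)] Given that the type is inert, ramified or degenerate, both ends
are dead with probability $\tau^2$, where respectively
\[
\tau=2q\kappa,\qquad \tau=q\kappa(1+q),\qquad \tau=q\kappa(1+2q^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ prepared. Modulo $p$ we have $F^+\equiv z^2+muz-cu^2+nz-du-e$.

If $g$ is split or inert, the quadratic part is nondegenerate, so a
translation turns this conic into $z^2+muz-cu^2=\gamma$. In the split case
this is $XY=\gamma$ in suitable coordinates, and $(1,\gamma)$ is a smooth
point. In the inert case the left side is the norm form of $\F_{p^2}$. Thus
there are smooth points if $\gamma\ne0$, while for $\gamma=0$ the centre is
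the only point. So $F^+$ is dead exactly when its value at a lift of the
centre has valuation~$1$. For fixed $l,m,n,b,c,d$ this is a condition on $e$
alone, of probability $q(1-q)$. For $F^-$ it is likewise a condition on $a$
alone.

In the other two types $p\mid m,c$, so $F^+\equiv g^+(z)-du$. This has a
smooth point if $p\nmid d$ or if $g^+$ is split, and similarly for $F^-$. So
suppose that $p\mid b,d$ and that $g^+$ is not split. If $g^+$ is inert, then
$F^+$ is dead. Otherwise $p\mid n,e$, and $(\dagger)$ applies to $F^*$. The
deep points of $F^+$ then correspond to the roots of
\[
\phi(u)=(cu^2+du+e)/p \bmod p ,
\]
and none of these is simple if $F$ is insoluble. In the ramified type $\phi$
has degree~$2$, so it has at most one multiple root. In the degenerate type
$\deg\phi\le1$, so a root that is not simple forces $\phi=0$. This
proves~(b).

The probability that $\phi$ has no root is $\kappa$ in the ramified type and
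$2q\kappa$ in the degenerate type. So the conditions on $(n,d,e)$ have total
probability $q(\kappa+q\cdot\kappa)$ or $q(\kappa+q\cdot2q\kappa)$. The
conditions on $(l,b,a)$ are independent of them and have the same
probability. This proves~(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}\label{ss:proof}

Let $\delta_j$ be the probability that $F\in\Lambda_j$ is insoluble. We find
two linear equations for $\delta_0$ and $\delta_1$.

\subsubsection{The inert and ramified types}

\begin{lemma}\label{lem:chain}
Let $j\ge1$. Given that $F\in\Lambda_j$ has inert, respectively ramified,
type, it is insoluble with probability $\theta^2$, where
$\theta=\tau/(1-q^2)$ equals $q/(1+q)$, respectively $q/2$.
\end{lemma}

\begin{proof}
Given the type, let $\alpha_j$ be the probability that $F$ is insoluble, and
$\beta_j$ the probability that $F$ is insoluble and $F^-$ is dead. By
symmetry we could equally use $F^+$ to define $\beta_j$.

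If both ends are dead, then $F$ is insoluble. Indeed, for $F$ prepared and
$0<v(x)<j$, the quadratic $x^{-2}F(x,1,xz)$ in $z$ is inert in the inert
type. It is Eisenstein in the ramified type, since there $p\mid b,d$.

If $F$ is insoluble and $F^+$ is not dead, then exactly one of the $p^2$
points $(u_0,z_0)$ is deep for $F^+$. The substitution
\[
x\mapsto x+p^ju_0y,\qquad z\mapsto z+p^jz_0y^2
\]
translates that point to the origin. It preserves $\Lambda_j$ and its
measure. Being trivial modulo $p$, it also preserves $\ol g$ and the smooth
and deep points of $F^-$. It therefore preserves the type of $F$, because by
Lemma~\ref{lem:ends}(b) the number of deep points of $F^+$ distinguishes
ramified from degenerate. The origin is deep for $F^+$ exactly when
$F\in\Lambda_{j+1}$, and regarding $F$ as an element of $\Lambda_{j+1}$
changes neither $F^-$ nor the type. As $p^2q^4=q^2$, we obtain
\[
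\beta_j=\tau^2+q^2\beta_{j+1},\qquad \alpha_j=\beta_j+q^2\alpha_{j+1}.
\]
Both sequences are bounded, so iteration gives $\beta_j=\tau^2/(1-q^2)$ and
then $\alpha_j=\tau^2/(1-q^2)^2$.
\end{proof}

For $F\in\Lambda_j$ with $j\ge1$, let $A$ be the probability that $F$ is
insoluble and of inert or ramified type. Let $B$ be the probability that $F$
has degenerate type and both ends dead. By the last two lemmas,
\[
A=q^2\kappa\Bigl(\frac1{(1+q)^2}+\frac q2\Bigr),\qquad
B=q^4\kappa^2(1+2q^2)^2 .
\]

\subsubsection{The two equations}

\begin{proposition}
We have
\begin{align}
\delta_1&=A+B+2q^7\delta_0-q^{10}\delta_1, \label{edge}\\
\delta_0-q^2(1+q)\delta_1&=D-\tfrac12q^4(1+q)A-q^9\delta_0 . \label{vertex}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ends}, the insoluble forms in $\Lambda_1$ fall into three
disjoint classes: those counted by $A$, those counted by $B$, and those for
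which $F$ or $F^*$ is imprimitive.

The form $F\in\Lambda_1$ is imprimitive exactly when one of the $p^2$ shifts
by $r_1x^2+r_2xy$ makes $p\mid l,m,d$ and $p^2\mid a,b,c$. This has
probability $q^7$, and the rescaled form is uniform in $\Lambda_0$. The same
holds for $F^*$. Both are imprimitive exactly when one of the $p^3$ shifts by
$r_1x^2+r_2xy+pr_3y^2$ makes $p\mid l,m,n$ and $p^2\mid a,\dots,e$. This has
probability $q^{10}$, and the rescaled form is uniform in $\Lambda_1$.
Inclusion--exclusion gives \eqref{edge}.

For \eqref{vertex}, let $N$ be the number of deep points of $F\in\Lambda_0$,
and integrate $1-N$ over the insoluble forms. Each of the $p(p+1)$ points
contributes $q^4\delta_1$ to the integral of $N$, which gives the left side.
On the other hand, $N$ is $0$, $1$, $2$ or $p+1$ by Lemma~\ref{lem:dead}. The
forms with $N=0$ contribute $D$, those with $N=1$ contribute nothing, and the
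imprimitive ones contribute $-p\cdot q^{10}\delta_0$.

It remains to treat $N=2$. There are $\frac12p^3(p+1)$ possible pairs of deep
points, each equivalent to $\{(0:1:0),(1:0:0)\}$. These two points are both
deep with probability $q^8$, and then $p^{-2}F(x,py,pz)$ is uniform in
$\Lambda_2$ and has the same $g=z^2+mz-c$ as $F$. If such an $F$ is
imprimitive, a shift by a multiple of $xy$ shows it, so $g$ is degenerate.
Conversely, if $g$ is degenerate, such a shift makes $\ol F=z^2$ and
$\ol{f/p}=xy(b'x^2+d'y^2)$ for some $b',d'$. For insoluble $F$ this vanishes
by $(\dagger)$, so $F$ is imprimitive. Thus an insoluble $F$ with these two
deep points has $N=2$ exactly when $g$ is inert or ramified. The contribution
is $-\frac12p^3(p+1)q^8A$, as required.
\end{proof}

\subsubsection{Solving the equations}

Put $\Delta=2\delta_0-q^2(1+q)\delta_1$. Adding twice \eqref{vertex} to
$q^2(1+q)$ times \eqref{edge} gives
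\begin{align*}
(1-q^{10})\Delta&=2D+q^2(1+q)(1-q^2)A+q^2(1+q)B\\
&=q^2\kappa^2\bigl[(4+4q+2q^2+3q^3+q^4+2q^5)\\
&\qquad\qquad+(2q^2+q^3+2q^4+q^5)+q^4(1+q)(1+2q^2)^2\bigr]\\
&=4q^2\kappa^2(1+q+\dots+q^9).
\end{align*}
Hence $\Delta=q^2(1-q)$. Eliminating $\delta_1$ from \eqref{edge} now gives
\begin{align*}
2(1-q^9)\delta_0&=(1+q^{10})\Delta+q^2(1+q)(A+B)\\
&=\frac{q^2(1-q)}4\Bigl(4+\frac{2q^2}{1+q}+q^3+2q^4+3q^6\Bigr).
\end{align*}
Therefore
\[
\delta_0=\frac{q^2(4+4q+2q^2+q^3+3q^4+2q^5+3q^6+3q^7)}
{8(1+q)(1+q+q^2)(1+q^3+q^6)}=1-R(p),
\]
which proves Theorem~\ref{thm:gen}.\qed

\subsection{The density for the equations $z^2=f(x,y)$}\label{ss:plain}

If $h=2h_1$ with $h_1$ integral, then $F=(z+h_1)^2-(f+h_1^2)$, and $f+h_1^2$
is uniformly distributed. So $\rho(p)$ is the probability that $F$ is soluble
given that $2\mid h$. For odd $p$ this is no condition, and $\rho(p)=R(p)$.

Let $p=2$, so that $\delta_0=127/1752$. By Lemma~\ref{lem:dead}, an insoluble
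$F$ has $\ol h\ne0$ exactly when $\ol F$ is a conjugate pair. Each of the
seven possible $s$ occurs with probability $q^4\kappa=1/64$. One is
irreducible, and makes $F$ insoluble. Three are equivalent to $xy$ and three
to $x^2$; let $w_1$ and $w_2$ be the probabilities of insolubility in these
two cases. Then
\begin{equation}\label{two}
1-\rho(2)=8\Bigl(\delta_0-\frac{1+3w_1+3w_2}{64}\Bigr).
\end{equation}

We use a by-product of the proofs above. Suppose that we are given the type
of $F\in\Lambda_j$, and also that $F^-$ is dead (in the inert type) or has no
zeros modulo $p$ (in the ramified and degenerate types). By the proof of
Lemma~\ref{lem:ends}, $F^+$ is then dead with probability $\tau$. The extra
information is unaffected by translating $F^+$. So in the inert and ramified
types the recurrence for $\beta_j$ holds with $\tau$ in place of $\tau^2$,
and $F$ is insoluble with probability~$\theta$.

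We may take $\ol F=z^2+sz+s^2$. If $s=xy$, then $g$ is inert, and the two
points of $\ol F$ are independently deep with probability $\frac12$. When
none, one or both are deep, $F$ is insoluble with probability $1$, $\theta$
or $\theta^2$, where $\theta=\frac13$. (In the last case pass to $\Lambda_2$,
as in the proof of \eqref{vertex}.) Hence
$w_1=\frac14(1+\frac13)^2=\frac49$.

If $s=x^2$, then $F$ is dead with probability $\frac12$. Otherwise $F$ is
uniform in $\Lambda_1$ subject to $g^-$ being inert and $2\mid m,b,c$, so
$F^-$ has no zeros modulo~$2$. The ramified and degenerate types are equally
likely. In the first, $F$ is insoluble with probability $\theta=\frac14$. In
the second, $F^+$ is dead with probability $\tau=\frac3{16}$, and $F^*$ is
imprimitive with probability $\frac1{16}$, since this requires a double root
of $\ol{g^+}$ and then $4\mid d,e$. If neither happens, $F$ is soluble.

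When $F^*$ is imprimitive, its rescaled form $G$ is uniform among the forms
with $G(0,1,z)$ inert. These forms have measure $\frac14$. The insoluble ones
among them are the insoluble forms reducing to a conjugate pair with $s$
equal to $x^2+xy+y^2$, $y(x+y)$, $y^2$ or $(x+y)^2$. Hence
\[
w_2=\frac12+\frac14\cdot\frac14
+\frac14\Bigl(\frac3{16}+\frac1{16}\cdot\frac{1+w_1+2w_2}{16}\Bigr),
\]
and so $w_2=5629/9198$. Now \eqref{two} gives
\[
1-\rho(2)=\frac{127}{219}-\frac{12783}{24528}=\frac{1441}{24528},
\]
which proves Theorem~\ref{thm:plain}.\qed

\end{document}
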